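# The True Bit Error Rate of LMMSE Detectors on Correlated MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error rates of the Linear Minimum Mean-Square Error (LMMSE) detector are customarily computed as if the residual interference were Gaussian. The central limit theorems behind this practice do not control its relative accuracy when errors are rare. We prove that, for independent Rayleigh fading users with arbitrary covariance matrices, the true error probability averaged over the users is within constant factors of its Gaussian approximation. The constants do not depend on the dimensions, the correlations, the powers or the noise level. For QPSK, the corresponding ratio of Bhattacharyya parameters always lies in $[e^{-1/4},1]$, and this interval is optimal. For large receive correlated systems, we find the exact factor missing from the Gaussian approximation, uniformly in the noise level and the correlation matrix. This factor need not tend to one. Finally, the Poor–Verdú conjecture that the LMMSE detector outperforms the decorrelator, which is false for fixed channels, is shown to hold when the carrier phases are uniformly random.

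**Index Terms:** Bit Error Rate (BER), correlated channels, Gaussian approximation, Gaussian correlation inequality, large random matrices, minimum mean square error, Multiple-Input Multiple-Output (MIMO) systems.

## I. Introduction

The BER of the LMMSE detector on a fading channel is usually evaluated in two steps. First, the interference at the detector output is replaced by a Gaussian variable. For QPSK this turns the BER into $\mathbb EQ(\sqrt\beta)$, where $\beta$ is the output Signal-to-Noise Ratio (SNR) and $Q$ is the Gaussian tail function. Second, the distribution of $\beta$ is determined.

Much is known about the second step. An exact distribution is available for uncorrelated antennas [1], and a central limit theorem for large systems [2]. Li *et al.* [3] fitted a generalized Gamma law to three moments of $\beta$, and Kammoun, Kharouf, Hachem and Najim [4] obtained these moments under general receive correlation. Moustakas and Kazakopoulos [5] then approximated the tails, and user dependent covariances are treated in [5], [6]. These BER formulas all rest on the first step.

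That step is less well understood. Poor and Verdú [7] showed that the output interference is nearly Gaussian in several limiting regimes, and large system central limit theorems followed [8], [9]. Such theorems bound the absolute error of the approximation. A small BER, however, comes from atypical channels and from the tail of the interference, so its relative error is what matters. Error bounds for fixed signatures are given in [10]. We know of no two-sided relative bound that is uniform in the system size and the SNR.

A second question from [7] is whether the LMMSE detector always makes fewer errors than the zero forcing (ZF) detector, or decorrelator. This is automatic under the Gaussian approximation. It was proved in [7] for two users whose crosscorrelation is not too close to one, and disproved in general by Moustakides and Poor [11].

This paper addresses both questions for the actual discrete constellations.

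* Theorem 1 shows that the Gaussian approximation is accurate up to constant factors for every system of independent Rayleigh users. It also gives optimal constants for the Bhattacharyya parameter at every size.
* Theorem 2 proves the Poor–Verdú conjecture under random phases, and for fixed channels whenever the ZF error probability is at most $1/4$.
* Theorem 3 computes the limiting ratio of the true BER to its Gaussian approximation in the model of [4].

The main new tool is a fourth moment bound for the interference coefficients on the channels that cause errors. It follows from an exchange identity between pairs of users, combined with Royen's Gaussian correlation theorem [13].

*Paper organization.* Section II sets up the model. Section III contains the bounds valid at every size, and Section IV the large system correction. Section V shows by examples which constants and hypotheses are sharp. Proofs are in the appendices.

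## II. System Model and BER Expression

A receiver with $N$ antennas observes $K+1$ users:
$$\mathbf r=\sum_{k=0}^K\mathbf h_ks_k+\mathbf n,\qquad \mathbf n\sim\mathcal{CN}(0,\mathbf I_N).$$
The symbols, the noise and the channel $\mathbf H=[\mathbf h_0,\dots,\mathbf h_K]$ are independent. The symbols are i.i.d. and uniform on a unit energy constellation, either PSK or square QAM with $4^m$ points. Let $d$ be half its minimum distance, and put $t=d^2$ and $\kappa=\mathbb E|s_0|^4$. For QPSK, $t=1/2$ and $\kappa=1$.

**Assumption 1.** The vectors $\mathbf h_k\sim\mathcal{CN}(0,\mathbf R_k)$ are independent, with $\mathbf R_k\ne0$.

Powers and noise level are absorbed in the matrices $\mathbf R_k$, which may be singular. For user $j$, set
$$\mathbf C_j=\mathbf I+\sum_{k\ne j}\mathbf h_k\mathbf h_k^*,\qquad \beta_j=\mathbf h_j^*\mathbf C_j^{-1}\mathbf h_j,\qquad a_{jk}=\mathbf h_j^*\mathbf C_j^{-1}\mathbf h_k .$$
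The unbiased LMMSE output is $\mathbf h_j^*\mathbf C_j^{-1}\mathbf r/\beta_j=s_j+w_j/\beta_j$, where
$$w_j=\sum_{k\ne j}a_{jk}s_k+\mathbf h_j^*\mathbf C_j^{-1}\mathbf n,\qquad \sum_{k\ne j}|a_{jk}|^2+\|\mathbf C_j^{-1}\mathbf h_j\|^2=\beta_j. \tag{1}$$
The probability of crossing a given nearest decision boundary, and its Gaussian approximation, are
$$P_j=\mathbb P(\operatorname{Re}w_j>d\beta_j),\qquad P_j^G=\mathbb EQ\big(\sqrt{2t\beta_j}\big).$$
For BPSK and Gray coded QPSK, $P_j$ is exactly the BER. For $M$-QAM, each of the two amplitudes is wrong with probability $2(1-M^{-1/2})P_j$. For $M$-PSK, the symbol error rate lies between $P_j$ and $2P_j$.

We also consider
$$Z_j=\mathbb E\exp(2d\operatorname{Re}w_j-2t\beta_j),\qquad Z_j^G=\mathbb Ee^{-t\beta_j}.$$
For QPSK, $Z_j=\mathbb Ee^{-\mathrm{LLR}/2}$, where LLR is the output of the usual soft demapper in favor of the transmitted bit. This is the Bhattacharyya parameter that enters union bounds for interleaved codes.

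## III. Bit Error Rate Bounds for Every System Size

### A. Accuracy of the Gaussian approximation

Call a set $J$ of users *admissible* if it contains all users, or if $J=\{j\}$ with $\mathbf R_j\preceq\mathbf R_k$ for all $k$. The second case covers the scenarios simulated in [4]. A subscript $J$ denotes the average over $j\in J$.

**Theorem 1.** *Let Assumption 1 hold and let $J$ be admissible.*

1. *There is a constant $c>0$, depending only on the constellation, such that*
$$c\,P_J^G\le P_J\le3.18\,P_J^G .$$
2. *For QPSK,*
$$e^{-1/4}Z_J^G\le Z_J\le Z_J^G .$$
3. *Consider a sequence of QPSK systems such that, for every fixed $x$, the events $\{\beta_j\le x\}$ contribute a vanishing fraction of $P_J^G$. Then every limit point of $P_J/P_J^G$ lies in $[e^{-1/4},1]$.*

*The constant $e^{-1/4}$ is optimal in items 2 and 3.*

The upper bounds follow quickly from known inequalities for random signs [12]. The lower bounds depend on the fading, through the following estimate.

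**Proposition 1.** *Let $f(\beta)=\int e^{-u\beta}\mu(du)$ for a finite positive measure $\mu$ on $[t,\infty)$. Under the hypotheses of Theorem 1,*
$$\sum_{j\in J}\mathbb E\Big[f(\beta_j)\sum_{k\ne j}|a_{jk}|^4\Big]\le\frac{2\lambda_t}{t}\sum_{j\in J}\mathbb Ef(\beta_j),$$
*where $\lambda_t<\infty$ depends only on $t$, and $\lambda_{1/2}=1$.*

**Remark 1.** Items 1 and 2 are linear in the law of $\mathbf H$. For the average over all users, they therefore persist when the $\mathbf R_k$ are random and arbitrarily dependent. This includes shadowing, random user positions and double scattering at the receiver side.

**Remark 2.** Our proof gives a very small value of $c$, and we do not determine the best one. For QPSK it cannot exceed $e^{-1/4}$. Whether it equals $e^{-1/4}$ is left open.

### B. Comparison with the decorrelator

Let $\mathbf h_j^\perp$ be the component of $\mathbf h_j$ orthogonal to the other channel vectors. Given $\mathbf H$, the error probabilities of the two detectors are
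$$P_j(\mathbf H)=\mathbb P(\operatorname{Re}w_j>d\beta_j\mid\mathbf H),\qquad P_j^{ZF}(\mathbf H)=Q\big(\sqrt{2t}\,\|\mathbf h_j^\perp\|\big).$$

**Theorem 2.** *Let $\mathbf H$ be a deterministic matrix with $\mathbf h_j^\perp\ne0$.*

1. *For square QAM, including QPSK, $P_j(\mathbf H)\le P_j^{ZF}(\mathbf H)$ whenever $P_j^{ZF}(\mathbf H)\le1/4$. The same holds in the real binary model of [7].*
2. *For every constellation of Section II, the average of $P_j(\mathbf H)$ over independent uniform phase rotations of the $\mathbf h_k$, $k\neq j$, is at most $P_j^{ZF}(\mathbf H)$.*

In particular, under Assumption 1 the LMMSE detector is at least as good as the decorrelator for every user and at every SNR.

## IV. Asymptotic Correction

### A. Assumptions

We now take the receive correlated model of [4], with no restriction on the correlation matrix or the noise level.

**Assumption 2.** $\mathbf R_k=p_k\boldsymbol\Psi/(\rho K)$, where $\boldsymbol\Psi\ne0$ is nonnegative definite and $\rho>0$. For a fixed constant $A$, we have $N\le AK$ and $A^{-1}\le p_k\le A$.

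### B. Computation of the correction factor

Put $\varphi(x)=\sum_{k=1}^Kp_k/(1+p_kx)$. For $v\ge0$, let $\delta(v)$ be the unique positive solution of
$$\delta=\operatorname{Tr}\boldsymbol\Psi\big(\rho K\mathbf I+(v+\varphi(\delta))\boldsymbol\Psi\big)^{-1}. \tag{2}$$
The number $p_0\delta(0)$ is the deterministic SNR of [4], and the equation with $v>0$ appears in [5]. Define
$$\Delta=\sum_{k=1}^K\left(\frac1{1+p_k\delta(tp_0)}-\frac1{1+p_k\delta(0)}\right)^2 .$$

**Theorem 3.** *Under Assumptions 1 and 2, $\Delta\le tp_0/\min_{k\ge1}p_k$. As $K\to\infty$,*
$$P_0=P_0^G\,e^{-(2-\kappa)\Delta/2}(1+o(1)),\qquad Z_0=Z_0^G\,e^{-(2-\kappa)\Delta/2}(1+o(1)),$$
*uniformly in $N$, $\boldsymbol\Psi$, $\rho$ and the powers.*

The error term is relative, so the theorem applies however small the BER is.

## V. Examples

*Square systems.* Take $N=K$, $\boldsymbol\Psi=\mathbf I$, $p_k=1$ and $\rho=\sigma^2/K$, so that each link has SNR $1/\sigma^2$. With $m=1/(1+\delta(v))$, equation (2) reads $Km^2=(\sigma^2+v)(1-m)$. Hence, uniformly for bounded $\sigma$,
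$$\frac{P_0}{P_0^G}=\exp\Big(-\frac{2-\kappa}2\big(\sqrt{\sigma^2+t}-\sigma\big)^2\Big)+o(1),$$
and likewise for $Z_0/Z_0^G$. The limit takes the following values.

| Link SNR | 0 dB | 10 dB | 20 dB | $\infty$ |
|---|---|---|---|---|
| QPSK | 0.975 | 0.900 | 0.828 | $e^{-1/4}\approx0.779$ |
| 16-QAM | 0.999 | 0.994 | 0.982 | 0.967 |

This proves the optimality claims of Theorem 1. The hypothesis of its third item is checked at the end of Appendix D.

*A strong user need not satisfy the bound.* Take QPSK, $N=K$, $\mathbf R_0=pg\mathbf I$ and $\mathbf R_k=g\mathbf I$ for $k\geq1$. As $g\to\infty$, the vector $(\overline{a_{0k}})_k$ tends to $[\mathbf h_1,\dots,\mathbf h_K]^{-1}\mathbf h_0$. This vector is isotropic, and its squared norm, the limit of $\beta_0$, has distribution function $(x/(p+x))^N$. Therefore
$$P_0\to\tfrac12\,\mathbb E\big(W^2/(p+W^2)\big)^N,$$
where $W$ is a coordinate of a uniform point on the sphere of radius $\sqrt{2N}$ in $\mathbb R^{2N}$. The same formula with a standard normal $W$ gives $P_0^G$. As $p\to\infty$, the ratio tends to $\prod_{i<N}(1+i/N)^{-1}$, which is exponentially small in $N$.

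*Independence of the users is needed.* Take QPSK and $N=K$. Let the columns of $\mathbf H/\sqrt g$ be standard Gaussian vectors conditioned to sum to zero. As $g\to\infty$, we have $a_{jk}\to-1$ and $\beta_j\to K$. Thus $\limsup P_j\le2^{-K}$ for every user, whereas $P_j^G\to Q(\sqrt K)=e^{-K/2+o(K)}$.

## Appendix A. Proof of Theorem 1

### A. Notations

In this appendix, $C$ denotes constants depending only on the constellation. The variable $\xi$ is standard real normal, with density $\phi$, and $E_1,E_2,\dots$ are independent unit exponentials. Let $\zeta=\sqrt2\operatorname{Re}(e^{i\Theta}s_0)$ with $\Theta$ an independent uniform phase. Put $\Lambda(x)=\log\mathbb Ee^{x\zeta}$ and $\vartheta=(2-\kappa)/16$.

Given $b>0$ and $\alpha_k\ge0$ with $\sum\alpha_k^2\le b$, take independent copies $\zeta_k$ of $\zeta$ and define
$$S=\sum_k\alpha_k\zeta_k+\Big(b-\sum_k\alpha_k^2\Big)^{1/2}\xi,\qquad D=\sum_k\alpha_k^4,$$
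$$\mathcal R=\frac{\mathbb P(S>b)}{Q(\sqrt b)},\qquad \mathcal E=e^{-b/2}\,\mathbb Ee^S=\prod_ke^{\Lambda(\alpha_k)-\alpha_k^2/2}.$$
For user $j$ we evaluate these at $b=2t\beta_j$ and $\alpha_k=\sqrt{2t}|a_{jk}|$.

Rotating the $\mathbf h_k$ by independent uniform phases preserves the law of $\mathbf H$, as well as $\beta_j$ and $|a_{jk}|$. By (1), it turns $2d\operatorname{Re}w_j$ into $S$. Consequently
$$P_J/P_J^G=\mathbb E^*\mathcal R,\qquad Z_J/Z_J^G=\mathbb E^\circ\mathcal E. \tag{3}$$
Here $\mathbb P^*$ and $\mathbb P^\circ$ are the probability laws of $(j,\mathbf H)$ obtained by choosing $j$ uniformly in $J$ and weighting by $Q(\sqrt{2t\beta_j})$ and by $e^{-t\beta_j}$, respectively.

### B. Mathematical tools

*1) Tails for a fixed channel.* Bentkus and Dzindzalieva [12] proved that $\mathbb P(\sum c_i\varepsilon_i\ge x)\le3.18\,Q(x)$ for independent random signs $\varepsilon_i$ and $\sum c_i^2\le1$.

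**Lemma 1.**

1. *$\mathcal R\le3.18$ and $e^{-\vartheta D}\le\mathcal E\le1$.*
2. *Consider a sequence along which $D$ is bounded. If $b\to\infty$ or $\max\alpha_k\to0$, then $\mathcal R-\mathcal E\to0$. If $\max\alpha_k\to0$, then also $\mathcal E-e^{-\vartheta D}\to0$.*

*Proof.* All PSK constellations give the same law of $\zeta$ as QPSK, so we may assume square QAM. Given $\Theta$, we then have $\zeta=\sum c_i\varepsilon_i$ with $\sum c_i^2=1$. Approximating $\xi$ by normalized sums of signs gives $\mathcal R\le3.18$.

Since $\mathbb E\zeta^4=3\kappa/2$, we have $\mathbb E\sum c_i^4=12\vartheta$. The inequalities $x^2/2-x^4/12\le\log\cosh x\le x^2/2$ and Jensen's inequality in $\Theta$ give
$$x^2/2-\vartheta x^4\le\Lambda(x)\le x^2/2 .$$
This proves item 1. The last assertion of item 2 follows from $\Lambda(x)=x^2/2-\vartheta x^4+O(x^6)$.

For the remaining assertion, pass to a subsequence on which $b$ converges in $[0,\infty]$. If $b\to\infty$, we use Cramér's change of measure. Let $\widehat{\mathbb E}$ be the expectation under the law tilted by $e^S$. Then
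$$\mathbb P(S>b)=e^{-b/2}\mathcal E\;\widehat{\mathbb E}\big[e^{-(S-b)};S>b\big].$$
As $\zeta$ is bounded and symmetric, $|\Lambda''(x)-1|\le Cx^2$ for all $x$. The tilted mean and variance of $S$ are thus both $b+O(D)$.

The summands remain independent under the tilt. Their centered third absolute moments add up to at most $C\sum\alpha_k^3\le C\sqrt{bD}$, the Gaussian term being split into arbitrarily small pieces. By the Berry–Esseen theorem, $S$ is within $O(1/b)$ of a normal law in Kolmogorov distance. The function $e^{-(x-b)}\mathbf 1_{x>b}$ has total variation 2, so its tilted expectation is $(2\pi b)^{-1/2}(1+o(1))$. Hence $\mathcal R/\mathcal E\to1$.

If $b$ stays bounded and $\max\alpha_k\to0$, then $D\to0$ and $\mathcal E\to1$. When $b$ has a positive limit, the central limit theorem gives $\mathcal R\to1$. When $b\to0$, by symmetry it suffices to show $\mathbb P(|S|/\sqrt b\le\sqrt b)\to0$. Along a further subsequence, either $\max\alpha_k/\sqrt b\to0$ and the central limit theorem applies, or one coefficient $\alpha_k/\sqrt b$ is bounded below. In the latter case, condition on the other summands and use that $\zeta$ has no atoms. ∎

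*2) Inverse moments.* Let $X=\sum\theta_iE_i$ with $0\le\theta_i\le\theta$. Chernoff's bound gives $\mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/(8\theta)}$. Therefore, for $p>0$,
$$\mathbb E(1+X)^{-p}\le C_{p,\theta}(1+\mathbb EX)^{-p}. \tag{4}$$

*3) Tilting the desired channel.* Fix $j$ and the matrix $\mathbf Y=[\mathbf h_k]_{k\ne j}$. For $u>0$, Gaussian integration gives, as in [5],
$$L(u):=\mathbb E[e^{-u\beta_j}\mid\mathbf Y]=\frac{\det\mathbf C_j}{\det(\mathbf C_j+u\mathbf R_j)}. \tag{5}$$
Let $\mathbb P_u$ be the law of $\mathbf h_j$ weighted by $e^{-u\beta_j}/L(u)$. It is Gaussian with covariance $\mathbf C_j(\mathbf C_j+u\mathbf R_j)^{-1}\mathbf R_j$. Under $\mathbb P_u$, the SNR has the form $\sum\theta_iE_i$ with at most $N$ terms and $\theta_i\le1/u$. Moreover,
$$(\overline{a_{jk}})_k\sim\mathcal{CN}(0,\boldsymbol\Pi/u),\qquad \boldsymbol\Pi=\mathbf Y^*\big[\mathbf C_j^{-1}-(\mathbf C_j+u\mathbf R_j)^{-1}\big]\mathbf Y,\qquad 0\preceq\boldsymbol\Pi\preceq\mathbf I. \tag{6}$$
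Using (1), we obtain
$$\mathbb E_uD=\frac{8t^2}{u^2}\sum_k\Pi_{kk}^2\le\frac{8t^2}{u}\,\mathbb E_u\beta_j. \tag{7}$$

The density of $\mathbb P^*(\cdot\mid j,\mathbf Y)$ with respect to $\mathbb P_t$ is proportional to $q(\beta_j)$, where $q(\beta)=e^{t\beta}Q(\sqrt{2t\beta})\asymp(1+\beta)^{-1/2}$. By (4) and Jensen's inequality, this density is bounded in $L^2$. Thus, for every event $F$,
$$\mathbb P^*(F\mid j,\mathbf Y)\le C\sqrt{\mathbb P_t(F)}. \tag{8}$$

### C. End of proof of Theorem 1

Craig's formula $Q(\sqrt{2t\beta})=\frac1\pi\int_0^{\pi/2}e^{-t\beta/\sin^2\theta}d\theta$ shows that Proposition 1 applies to both weights in (3). Hence
$$\mathbb E^*D\le D_0,\qquad\mathbb E^\circ D\le D_0,\qquad D_0:=8t\lambda_t .$$
For QPSK, $\vartheta D_0=1/4$. Lemma 1 and Jensen's inequality then place both $\mathbb E^\circ\mathcal E$ and $\mathbb E^*\mathcal E$ in $[e^{-1/4},1]$, which proves item 2.

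Under the hypothesis of item 3, $b\to\infty$ in $\mathbb P^*$-probability and $D$ is tight. Lemma 1 gives $\mathbb E^*(\mathcal R-\mathcal E)\to0$, which proves item 3.

The upper bound in item 1 follows from Lemma 1. For the lower bound, that lemma provides constants $b_0,\epsilon_0>0$ such that
$$\mathcal R\ge\tfrac12e^{-4\vartheta D_0}\ \text{ if }b\ge b_0\text{ and }D\le4D_0,\qquad\qquad \mathcal R\ge\tfrac12\ \text{ if }D\le\epsilon_0 .$$
Let $\bar\beta=\mathbb E_t\beta_j$, a function of $(j,\mathbf Y)$. By (4) and (8), there is a constant $\beta_*$ such that $\mathbb P^*(b<b_0\mid j,\mathbf Y)\le1/8$ whenever $\bar\beta>\beta_*$.

If $\mathbb P^*(\bar\beta>\beta_*)\ge1/2$, Markov's inequality gives
$$\mathbb P^*(b\ge b_0,\ D\le4D_0)\ge\tfrac12-\tfrac18-\tfrac14 .$$
Hence $\mathbb E^*\mathcal R\ge e^{-4\vartheta D_0}/16$.

Otherwise, it suffices to bound $\mathbb E^*[\mathcal R\mid j,\mathbf Y]$ from below when $\bar\beta\le\beta_*$. Put $u=\max(t,32t^2\beta_*/\epsilon_0)$. The function $\mathbb E_u\beta_j=-(\log L)'(u)$ decreases in $u$, so $\mathbb E_u\beta_j\le\beta_*$ and $L(u)\ge e^{-u\beta_*}L(t)$. By (7) and Markov's inequality, $\mathbb P_u(\beta_j\le4\beta_*,\ D\le\epsilon_0)\ge1/2$. Therefore
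$$\mathbb E[\mathcal R\,Q(\sqrt b)\mid\mathbf Y]\ge L(u)\,\mathbb E_u[\mathcal R\,Q(\sqrt b)]\ge\tfrac14e^{-u\beta_*}Q\big(\sqrt{8t\beta_*}\big)L(t).$$
Since $\mathbb E[Q(\sqrt b)\mid\mathbf Y]\le L(t)$, the proof is complete. ∎

## Appendix B. Proof of Proposition 1

We use Royen's theorem in the monotone form established by its proof [13], [14, Sec. 2]; see also [15].

> Let $\mathbf z,\mathbf z'$ be independent standard Gaussian vectors and $\mathbf z_\tau=\tau\mathbf z+\sqrt{1-\tau^2}\,\mathbf z'$. For closed symmetric convex sets $U$ and $V$, the probability $\mathbb P(\mathbf z\in U,\mathbf z_\tau\in V)$ is nondecreasing in $\tau\in[0,1]$.

Fix $j\ne k$ and condition on all other channel vectors. Put
$$\mathbf F=\Big(\mathbf I+\sum_{l\ne j,k}\mathbf h_l\mathbf h_l^*\Big)^{-1/2},\qquad\mathbf R=\mathbf F\mathbf R_j\mathbf F,\qquad\mathbf R'=\mathbf F\mathbf R_k\mathbf F .$$
With $\mathbf z\sim\mathcal{CN}(0,\mathbf I)$, define a finite signed measure $\nu$ on $[0,\infty)^2$ by
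$$\int g\,d\nu=\mathbb E\big[\operatorname{Re}(\mathbf z^*\mathbf R\mathbf R'\mathbf z)\;g(\mathbf z^*\mathbf R\mathbf z,\ \mathbf z^*\mathbf R'\mathbf z)\big].$$
Exchanging $j$ and $k$ exchanges its two coordinates. For $u,v>0$ and $\mathbf M=\mathbf I+u\mathbf R+v\mathbf R'$, its Laplace transform is the real part of
$$\mathcal K(u,v)=\operatorname{Tr}(\mathbf R\mathbf M^{-1}\mathbf R')/\det\mathbf M .$$

*Step 1: an exchange identity.* Let $\mathbf h=\mathbf F\mathbf h_k\sim\mathcal{CN}(0,\mathbf R')$, and set
$$\chi=\mathbf h^*(\mathbf I+u\mathbf R)^{-1}\mathbf h,\qquad\omega=\frac{\mathbf h^*\mathbf R(\mathbf I+u\mathbf R)^{-1}\mathbf h}{\det(\mathbf I+u\mathbf R)} .$$
Rank one update formulas applied to (5) and (6) give
$$L(u)=\frac{1+\|\mathbf h\|^2}{(1+\chi)\det(\mathbf I+u\mathbf R)},\qquad\Pi_{kk}=\frac1{1+\chi}-\frac1{1+\|\mathbf h\|^2}.$$
Consequently,
$$\mathbb E[e^{-u\beta_j}|a_{jk}|^2\mid\mathbf Y]=\frac{L(u)\Pi_{kk}}u=\frac{\omega}{(1+\chi)^2},$$
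$$\mathbb E[e^{-u\beta_j}|a_{jk}|^4\mid\mathbf Y]=\frac{2L(u)\Pi_{kk}^2}{u^2}\le\frac2u\,\frac{\omega}{(1+\chi)^3}.$$

The weight $e^{-v\chi}$ has mean $\det(\mathbf I+u\mathbf R)/\det\mathbf M$, and it changes the covariance of $\mathbf h$ to $(\mathbf I+u\mathbf R)\mathbf M^{-1}\mathbf R'$. Thus $\mathbb E[\omega e^{-v\chi}]=\mathcal K(u,v)$. In particular $\mathcal K$ is real, so it is the Laplace transform of $\nu$. Integrating in $v$ against $ve^{-v}$ and $v^2e^{-v}/2$ yields
$$\mathbb E[e^{-u\beta_j}|a_{jk}|^2]=\int\frac{e^{-ux}\,d\nu(x,y)}{(1+y)^2},\qquad\mathbb E[e^{-u\beta_j}|a_{jk}|^4]\le\frac2u\int\frac{e^{-ux}\,d\nu(x,y)}{(1+y)^3}. \tag{9}$$

*Step 2: the measure $\nu$ is positive.* Let $F_\tau(x,y)=\mathbb P(\mathbf z^*\mathbf R\mathbf z\le x,\ \mathbf z_\tau^*\mathbf R'\mathbf z_\tau\le y)$. Gaussian integration gives
$$\iint e^{-ux-vy}F_\tau\,dx\,dy=\frac1{uv}\det\begin{pmatrix}\mathbf I+u\mathbf R&\tau v\mathbf R'\\ \tau u\mathbf R&\mathbf I+v\mathbf R'\end{pmatrix}^{-1}=\frac1{uv\det\big(\mathbf M+(1-\tau^2)uv\,\mathbf R\mathbf R'\big)},$$
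because the two blocks of the first column commute. As $\tau\uparrow1$, the Laplace transform of $(F_1-F_\tau)/(1-\tau^2)$ therefore tends to
$$\operatorname{Tr}(\mathbf M^{-1}\mathbf R\mathbf R')/\det\mathbf M=\overline{\mathcal K(u,v)}=\mathcal K(u,v).$$
Royen's theorem gives $F_1-F_\tau\ge0$. By the continuity and uniqueness theorems for Laplace transforms, $\nu\ge0$.

*Step 3: rearrangement.* Let $\nu_{jk}$ be the average of $\nu$ over the other channel vectors. Then (9) holds unconditionally with $\nu_{jk}$. By uniqueness of Laplace transforms, its first identity extends to every Borel function $g\ge0$:
$$\mathbb E[g(\beta_j)|a_{jk}|^2]=\int g(x)(1+y)^{-2}d\nu_{jk}. \tag{10}$$
Integrating the second part of (9) against $\mu$ gives
$$\mathbb E[f(\beta_j)|a_{jk}|^4]\le\frac2t\int f(x)(1+y)^{-3}d\nu_{jk}. \tag{11}$$

Define
$$\Gamma(x)=\sup_{x'\ge x}(1+x')^2f(x'),\qquad\lambda_t=\sup_{0\le x\le x'}\frac{x(1+x')^2e^{-t(x'-x)}}{(1+x)^3}\in[1,\infty).$$
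Since $f(x')\le e^{-t(x'-x)}f(x)$ for $x'\ge x$, we have $x\Gamma(x)(1+x)^{-3}\le\lambda_tf(x)$.

Suppose $J$ contains all users. The measure $\Sigma=\sum_j\sum_{k\ne j}(1+x)^{-2}(1+y)^{-2}\nu_{jk}$ is positive and symmetric. As $\Gamma$ is nonincreasing,
$$\big(\Gamma(x)-\Gamma(y)\big)\Big(\frac1{1+x}-\frac1{1+y}\Big)\ge0 .$$
Integrate this against $\Sigma$, and use (11), (10) and (1):
$$\sum_j\sum_{k\ne j}\mathbb E[f(\beta_j)|a_{jk}|^4]\le\frac2t\int\frac{\Gamma(x)}{1+y}\,d\Sigma\le\frac2t\int\frac{\Gamma(x)}{1+x}\,d\Sigma\le\frac2t\sum_j\mathbb E\frac{\beta_j\Gamma(\beta_j)}{(1+\beta_j)^3}.$$
This gives the required bound.

Suppose instead that $J=\{j\}$ and $\mathbf R_j\preceq\mathbf R_k$ for all $k$. Then $x\le y$ on the support of $\nu_{jk}$. Replace one factor $(1+y)^{-1}$ in (11) by $(1+x)^{-1}$ and apply (10) and (1). This gives the bound with $1$ in place of $\lambda_t$.

Finally, let $t=1/2$. The supremum over $x'$ is attained at $\max(x,3)$. For $x\ge3$ its value is $x/(1+x)<1$. For $x\le3$ it is $16e^{(x-3)/2}x/(1+x)^3$, whose logarithmic derivative is $(x-1)(x-2)/(2x(1+x))$. Its values at $1$ and $3$ are $2/e$ and $3/4$. Hence $\lambda_{1/2}=1$. ∎

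## Appendix C. Proof of Theorem 2

Since $\mathbf C_j\mathbf h_j^\perp=\mathbf h_j^\perp$, the filter $\mathbf C_j^{-1}\mathbf h_j$ is the sum of $\mathbf h_j^\perp$ and a vector in the span of the interferers. The corresponding splitting of the SNR is used in [16].

Put $a=\sqrt{2t}\|\mathbf h_j^\perp\|$ and write $2t\beta_j=a^2\theta$, with $\theta=1+\omega^2$. The case $\omega=0$ is trivial. Otherwise
$$2d\operatorname{Re}w_j=a(\xi+\omega W),$$
where $W$ is symmetric, has unit variance and is independent of $\xi$. In all cases of the theorem, the representation by random signs in Lemma 1 gives $\mathbb Ee^{xW}\le e^{x^2/2}$. The real binary model has the same form, with $a=\|\mathbf h_j^\perp\|$. We must show
$$\mathbb P(\xi+\omega W>a\theta)\le Q(a). \tag{12}$$

*Case 1: $Q(a)\le1/4$.* Let $\lambda(a)=\phi(a)/Q(a)$. At $a=Q^{-1}(1/4)=0.674\ldots$ we have $\lambda=1.271\ldots<2a$. Also $\lambda'<1$, because $1-\lambda'(a)=\operatorname{var}(\xi\mid\xi>a)$. Hence $\lambda\le2a$ throughout this case. Log-concavity gives $Q(a+x)\le Q(a)e^{-\lambda x}$ for all real $x$. Thus
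$$\mathbb EQ(a+a\omega^2-\omega W)\le Q(a)\,e^{\omega^2\lambda(\lambda/2-a)}\le Q(a),$$
which proves item 1.

For item 2 we may now assume $h:=\mathbb P(|\xi|\le a)\le1/2$. By symmetry, (12) is equivalent to $\mathbb P(|\xi+\omega W|\le a\theta)\ge h$.

*Case 2: $\theta\ge\pi$.* With random phases, $w_j$ is circularly symmetric. So $\xi+\omega W=\sqrt{2\theta}\,\varrho\cos\Theta$, where $\varrho\ge0$, $\mathbb E\varrho^2=1$ and $\Theta$ is uniform and independent of $\varrho$. Using $\arcsin x\ge x$ and $h\le a\sqrt{2/\pi}$,
$$\mathbb P(|\xi+\omega W|\le a\theta\mid\varrho)\ge\min\Big(1,\frac{a\sqrt{2\theta}}{\pi\varrho}\Big)\ge\min\Big(1,\frac h\varrho\Big)\ge h\,\frac{3-\varrho^2}2 .$$
The right side has expectation $h$.

*Case 3: $\theta\le\pi$.* Let $y=\min(a\theta,\sqrt3)$ and $\psi(x)=\mathbb P(|\xi+\sqrt x|\le y)$. Then
$$-\psi'(x)=\phi(y)e^{-x/2}\,\frac{\sinh(y\sqrt x)}{\sqrt x}.$$
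By the product formula for $\sinh$, the logarithmic derivative of this expression is at most $-1/2+y^2/6\le0$. So $\psi$ is convex, and Jensen's inequality gives
$$\mathbb P(|\xi+\omega W|\le a\theta)\ge\mathbb E\psi(\omega^2W^2)\ge\mathbb P(|\xi+\omega|\le y).$$

If $y=\sqrt3$, then $\omega<3/2$ makes the right side at least $\mathbb P(|\xi+3/2|\le\sqrt3)>0.59>h$.

If $y=a\theta$, consider the ratio of the densities of $|\xi+\omega|/\theta$ and $|\xi|$ at $x\ge0$. It equals
$$\theta\,e^{-(\theta-1)/2}\cosh(\omega\theta x)\,e^{-(\theta^2-1)x^2/2}.$$
Its logarithm is concave in $x^2$, and is nonnegative at $x=0$ because $1\le\theta\le\pi$. The difference of the two densities thus changes sign at most once, from positive to negative. Hence $\mathbb P(|\xi+\omega|/\theta\le a)\ge h$. ∎

## Appendix D. Proof of Theorem 3

We use row and column Schur complements, as in proofs of local Marchenko–Pastur laws [17]. Here they must be applied under the law of the channels that cause errors.

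### A. Notations and identities

Restrict to the range of $\boldsymbol\Psi$, diagonalize it and whiten the channel. This leaves $\beta_0$ and the $a_{0k}$ unchanged. We may thus take $\mathbf h_k=\sqrt{p_k}\,\mathbf z_k$ with standard Gaussian $\mathbf z_k$, and noise covariance $\mathbf B=\operatorname{diag}(B_i)$. The $B_i$ are $\rho K$ divided by the nonzero eigenvalues of $\boldsymbol\Psi$.

Put $v_0=tp_0$ and fix $\eta\in(0,t/A)$. Constants may depend on $A$, $\eta$ and the constellation.

Set $\bar\tau(v)=\varphi(\delta(v))$ and $\bar m_k(v)=1/(1+p_k\delta(v))$. Equation (2) is equivalent to
$$\sum_i\frac{\bar\tau}{B_i+v+\bar\tau}+\sum_k\bar m_k=K. \tag{13}$$
The left side decreases strictly in $\delta$, from a value above $K$ to $0$, and it decreases in $v$. So $\delta(v)$ exists, is unique and decreases. Subtract (13) at $0$ and at $v$, and use $\bar\tau(0)\le v+\bar\tau(v)$. This gives
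$$\sum_k\big(\bar m_k(v)-\bar m_k(0)\big)\le v\delta(v),\qquad\text{hence}\qquad\|\bar{\mathbf m}(v)-\bar{\mathbf m}(0)\|^2\le\frac v{\min_{k\geq1} p_k}. \tag{14}$$
The bound on $\Delta$ follows. We shall also use the following elementary fact.

(∗) For $x,x'\ge0$, the differences $(1+p_kx)^{-1}-(1+p_kx')^{-1}$ have a common sign and agree up to constant factors as $k$ varies.

Let $\mathbf Y=[\mathbf h_1,\dots,\mathbf h_K]$ and define
$$\mathbf T_v=(\mathbf B+v\mathbf I+\mathbf Y\mathbf Y^*)^{-1},\qquad\mathbf G_v=\mathbf I-\mathbf Y^*\mathbf T_v\mathbf Y=\big(\mathbf I+\mathbf Y^*(\mathbf B+v\mathbf I)^{-1}\mathbf Y\big)^{-1},$$
$$\gamma(v)=\operatorname{Tr}\mathbf T_v,\qquad m_k(v)=[\mathbf G_v]_{kk},\qquad\tau(v)=\sum_kp_km_k(v).$$
A superscript $(k)$ means that column $k$ of $\mathbf Y$ is set to zero, and $(0)$ means no change. Schur's formula gives
$$m_k=\frac1{1+p_k\gamma_k},\quad\gamma_k(v)=\mathbf z_k^*\mathbf T_v^{(k)}\mathbf z_k,\qquad[\mathbf T_v^{(k)}]_{ii}=\frac1{B_i+v+\tau_{ik}(v)}. \tag{15}$$
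Here $\tau_{ik}=\mathbf y\mathbf G'\mathbf y^*$, where $\mathbf y$ is row $i$ of $\mathbf Y^{(k)}$ and $\mathbf G'$ is $\mathbf G_v^{(k)}$ computed without that row.

Evaluating $\operatorname{Tr}\mathbf Y\mathbf Y^*\mathbf T_v$ in two ways gives
$$\sum_i\frac{\tau_{i0}}{B_i+v+\tau_{i0}}+\sum_km_k=K .$$
Comparing this with (13) term by term shows that
$$\min_{i,k}\{\tau_{i0},\varphi(\gamma_k)\}\le\bar\tau\le\max_{i,k}\{\tau_{i0},\varphi(\gamma_k)\}. \tag{16}$$
By (15), $\tau$ lies between the smallest and the largest $\varphi(\gamma_k)$. Finally,
$$\sum_k\big(m_k(v)-m_k(0)\big)\le\operatorname{Tr}(\mathbf B+\mathbf Y\mathbf Y^*)(\mathbf T_0-\mathbf T_v)=v\gamma(v), \tag{17}$$
and each term on the left is nonnegative. The matrix in (6), at $u=t$, is $\boldsymbol\Pi=\mathbf G_{v_0}-\mathbf G_0$.

### B. Concentration under the tilted law

Take $J=\{0\}$ in (3). Under $\mathbb P^\circ$, the Gaussian law of $\mathbf Y$ is weighted by $L(t)=\det\mathbf T_{v_0}/\det\mathbf T_0$. Given the rest of $\mathbf Y$, column $k$ and row $i$ are therefore weighted by
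$$\frac{1+p_k\gamma_k(0)}{1+p_k\gamma_k(v_0)}\qquad\text{and}\qquad\frac{B_i+\tau_{i0}(0)}{B_i+v_0+\tau_{i0}(v_0)},$$
respectively.

Each weight is a ratio $U/V$, where $U$ and $V$ are sums of a positive constant and a nonnegative Gaussian quadratic form. In $V$, the constant is bounded below and the matrix has bounded norm. Minkowski's inequality and (4) give
$$\|U/V\|_2\le\|U\|_4\,\|1/V\|_4\le C\,\mathbb EU/\mathbb EV .$$
The Cauchy–Schwarz inequality and concavity of the square root give
$$\mathbb E(U/V)\ge(\mathbb E\sqrt U)^2/\mathbb EV\ge\tfrac\pi4\,\mathbb EU/\mathbb EV .$$
The conditional densities are thus bounded in $L^2$. An event of conditional Gaussian probability at most $\epsilon$ has $\mathbb P^\circ$-probability at most $C\sqrt\epsilon$.

Let $\ell=\log^2K$. For standard Gaussian $\mathbf z$ and Hermitian $\mathbf M$, Bernstein's inequality gives $|\mathbf z^*\mathbf M\mathbf z-\operatorname{Tr}\mathbf M|\le\ell\|\mathbf M\|_F$, except with probability $2e^{-c\ell}$. The matrix $\mathbf G'-\mathbf G_v$ has rank at most 3 and norm at most 1. For $v>0$, the matrix $\mathbf T_v^{(k)}-\mathbf T_v$ has rank at most 1 and norm at most $1/v$. A union bound now shows that, with $\mathbb P^\circ$-probability $1-O(K^{-10})$, for all indices,
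$$\begin{aligned}|\tau_{ik}(v)-\tau(v)|&\le C\ell\sqrt{1+\tau(v)},&&v\in\{0,\eta,v_0\},\\ |\gamma_k(v)-\gamma(v)|&\le C\ell\sqrt{1+\gamma(v)},&&v\in\{\eta,v_0\},\\ \gamma_k(0)-\gamma_k(v_0)&\le C\ell\operatorname{Tr}\big(\mathbf T_0^{(k)}-\mathbf T_{v_0}^{(k)}\big).\end{aligned} \tag{18}$$
We work on this event and distinguish two cases.

*Case 1: $\gamma(v_0)\ge K^{2/5}$.* For $v\in\{\eta,v_0\}$ we have $\gamma\ge K^{2/5}$, so $\gamma_k/\gamma=1+O(\ell K^{-1/5})$. Hence
$$m_k=(1+p_k\gamma)^{-1}+O(\ell K^{-3/5}),$$
and both $\varphi(\gamma_k)$ and $\tau$ equal $\varphi(\gamma)+O(\ell K^{2/5})$. Since $\tau=O(K^{3/5})$, the same holds for $\tau_{i0}$ by (18), and then for $\bar\tau=\varphi(\delta)$ by (16). Fact (∗) gives $m_k-\bar m_k=O(\ell K^{-3/5})$, so $\|\mathbf m(v)-\bar{\mathbf m}(v)\|\to0$.

To pass from $\eta$ to $0$, use (17): for large $K$,
$$\|\mathbf m(\eta)-\mathbf m(0)\|^2\le\eta\gamma(\eta)\max_k m_k(\eta)\le2A\eta .$$
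Together with (14), this yields
$$\Big|\Big(\sum_k\Pi_{kk}^2\Big)^{1/2}-\sqrt\Delta\Big|\le3\sqrt{A\eta}+o(1),\qquad\max_k\Pi_{kk}=O(K^{-2/5}).$$

*Case 2: $\gamma:=\gamma(v_0)<K^{2/5}$.* At $v=v_0$, (18) shows that the $\varphi(\gamma_k)$, then $\tau$, and then the $\tau_{i0}$ are all at least $cK^{3/5}$. By (16), $\delta(v_0)=O(K^{2/5})$. By (14) and (∗), $\Delta\le C\delta(v_0)^2/K\to0$.

By (17), $\tau(v_0)-\tau(0)=O(K^{2/5})$. So $\tau_{ik}(0)$ and $v_0+\tau_{ik}(v_0)$ both equal $\tau(v_0)(1+O(K^{-1/5}))$. Then (15) gives
$$\operatorname{Tr}\big(\mathbf T_0^{(k)}-\mathbf T_{v_0}^{(k)}\big)\le CK^{-1/5}(1+\gamma).$$
The second line of (18) and $m_k\le1$ imply $m_k(v_0)\le C\ell^2/(1+\gamma)$. Therefore
$$\Pi_{kk}=p_k\big(\gamma_k(0)-\gamma_k(v_0)\big)m_k(0)m_k(v_0)\le\frac{C\ell^5K^{-1/5}}{1+\gamma}.$$
By (17), $\sum_k\Pi_{kk}^2\le v_0\gamma\max_k\Pi_{kk}\to0$.

Since $\eta$ is arbitrary, the two cases show that for every $\epsilon>0$,
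$$\mathbb P^\circ\Big(\Big|\sum_k\Pi_{kk}^2-\Delta\Big|+\max_k\Pi_{kk}>\epsilon\Big)=O(K^{-10}). \tag{19}$$

### C. End of proof of Theorem 3

The density of the law of $\mathbf Y$ under $\mathbb P^*$, relative to its law under $\mathbb P^\circ$, is $\mathbb E_tq(\beta_0)/\mathbb E^\circ q(\beta_0)$. It is $O(\sqrt K)$, because $q$ is bounded and $\mathbb E_t\beta_0\le N/t$. So the event in (19) also has vanishing $\mathbb P^*$-probability.

Given $\mathbf Y$, equation (6) and the Poincaré–Nash inequality give
$$\mathbb E_tD=8\sum_k\Pi_{kk}^2,\qquad\operatorname{var}_tD\le C\,\mathbb E_t\sum_k\alpha_k^6=48C\sum_k\Pi_{kk}^3 .$$
By (19) and (8), $D-8\Delta\to0$ and $\max_k\alpha_k\to0$ in probability, under both $\mathbb P^\circ$ and $\mathbb P^*$. Lemma 1 and (3) then give
$$\frac{P_0}{P_0^G}=e^{-8\vartheta\Delta}+o(1),\qquad\frac{Z_0}{Z_0^G}=e^{-8\vartheta\Delta}+o(1).$$
Since $8\vartheta=(2-\kappa)/2$ and $\Delta$ is bounded, this is the assertion. The argument applies to every sequence of systems satisfying Assumption 2, which gives uniformity.

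Finally, $D\le b\max_k\alpha_k^2$. If $\Delta$ is bounded away from zero, then $b\to\infty$ in $\mathbb P^*$-probability. The square systems of Section V therefore satisfy the hypothesis of item 3 of Theorem 1. ∎
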